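# An Upper Bound on the Second Higgs Mass and a Rigid Higgs Profile in BLSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

Scans of the $B-L$ supersymmetric standard model (BLSSM) have shown that it can contain a second light CP-even Higgs boson $h'$. We show at one loop that it must contain one when the $Z'$ is much heavier than the soft terms, provided the Majorana Yukawa coupling obeys $3Y_N^2<2g_B^2$. The resulting upper bound on $m_{h'}$ holds for arbitrary singlet bilinear terms, and no such bound exists when the inequality is reversed. For universal boundary conditions, $Y_N=0.4$ and breaking scales of order 10–100 TeV, it gives $m_{h'}\lesssim0.14\max(m_0,|A_0|,M_{1/2})$. For any $Z'$ mass, we show that the couplings of $h'$ depend on the singlet sector only through $m_{h'}$ and one overall factor, and we obtain a sharp inequality for this factor. Two degenerate Higgs bosons therefore do not enhance the diphoton rate, and mixing alone cannot give $h'$ a photon-rich profile.

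## 1 Introduction

The Higgs boson observed at 125 GeV behaves much as the Standard Model (SM) predicts, but it need not be the only light scalar. A well motivated setting for a second one is BLSSM, which extends the minimal supersymmetric standard model (MSSM) by a gauged $U(1)_{B-L}$. Two singlet Higgs fields break this symmetry radiatively [1], and gauge kinetic mixing couples them to the doublets.

O'Leary, Porod and Staub [2] found that one singlet can be light and that its mass receives large loop corrections. This state was then used to interpret excesses near 137 and 145 GeV [3]. Ün and Özdal [4] scanned the model with universal boundary conditions, $Y_N\approx0.4$ and $M_{Z'}=2.5$ TeV. They found solutions with $m_{h'}\le150$ GeV, including some degenerate with the 125 GeV boson, and suggested that non-universal soft terms could produce a second diphoton peak. Later scans addressed the excess at 95 GeV [5, 6], and Ref. [6] could fit it only at the $2\sigma$ level.

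Scans give examples, but they do not show whether the light state is accidental or how large its signals can be. The first question matters more now that dilepton searches reach 4.5–5 TeV for a $Z'$ with couplings of electroweak strength [7]. We treat both questions analytically.

Two known ideas enter. Cleaver et al. [8] showed that radiative breaking along a $D$-flat direction, with no superpotential coupling between the singlets, gives a scalar of squared mass $\sim m_{\rm soft}^2/16\pi^2$. That estimate is not a bound in BLSSM, because the singlets have a free supersymmetric mass $\mu'$ which could be as large as $M_{Z'}$. Controlling $\mu'$ is the main new step in our mass bound. The $D$-term portal between doublets and singlets is also well known [2, 9]. We use its rank-one form to obtain relations that do not depend on the singlet mass matrix.

Section 2 describes the model, and Section 3 gives the running parameters and experimental inputs. We derive the mass bound in Section 4, treat the decays into two photons and four leptons in Section 5, and conclude in Section 6.

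## 2 Model Description

The superpotential and the additional soft terms are

$$W=W_{\rm MSSM}+Y_\nu LH_uN^c+Y_N\sum_{i=1}^3N_i^cN_i^c\mathcal X_1+\mu'\mathcal X_1\mathcal X_2, \tag{1}$$

$$\begin{aligned}-\mathcal L_{\rm soft}\supset{}&m_1^2|\mathcal X_1|^2+m_2^2|\mathcal X_2|^2+m_N^2|\tilde N_i^c|^2\\&+\big(AY_N\tilde N^c_i\tilde N^c_i\mathcal X_1+B'\mathcal X_1\mathcal X_2+\tfrac12M'\tilde B'\tilde B'+M_{BB'}\tilde B\tilde B'+{\rm h.c.}\big).\end{aligned} \tag{2}$$

We take all parameters real and neglect $Y_\nu$, which the seesaw makes tiny. We define $\Delta=m_2^2-m_1^2$ and $\overline M^2=M'^2+M_{BB'}^2$.

In the triangular basis of Ref. [2], a field couples to the multiplet $(Z',\tilde B',D)$ with strength $q=g_{YB}Y+\frac12g_B(B-L)$. Thus $q=-g_B,\ g_B,\ g_B/2$ for $\mathcal X_1,\ \mathcal X_2,\ N^c$. The singlet vacuum expectation values are $x\,\mathbf n/\sqrt2$ with $\mathbf n=(\sin\beta',\cos\beta')$, and $M_{Z'}=g_Bx$. We choose both entries of $\mathbf n$ positive, so $\mu'$ can have either sign. For the CP-even doublet fields $\sigma_{d,u}$ we use the basis

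$$\phi_1=\cos\beta\,\sigma_d+\sin\beta\,\sigma_u,\qquad\phi_2=\sin\beta\,\sigma_d-\cos\beta\,\sigma_u,$$

in which only $\phi_1$ couples to $WW$.

Masses are computed from the effective potential $V$. We keep the auxiliary field $D$ as an independent argument of $V$ and eliminate it at the end. The Hessian then becomes $V_{ij}-V_{iD}V_{jD}/V_{DD}$, so the CP-even mass matrix is

$$\mathcal M^2=\begin{pmatrix}U&T\\T^T&S\end{pmatrix}+\mathbf w\mathbf w^T,\qquad w_i=\frac{V_{iD}}{\sqrt{-V_{DD}}},\qquad\mathbf w=(\mathbf a,\mathbf b). \tag{3}$$

Here $U$ and $S$ are the doublet and singlet Hessians at fixed $D$. At tree level $U$ is the MSSM matrix, $T=0$, and

$$\mathbf a=-\tfrac12g_{YB}v\,(\cos2\beta,\ \sin2\beta),\qquad\mathbf b=M_{Z'}(-\sin\beta',\ \cos\beta'). \tag{4}$$

No vertex contains both an MSSM field and one of $\mathcal X_{1,2},N^c$. A one-particle-irreducible graph for $T$ must therefore join the two sectors by at least two lines of the $Z'$ multiplet. The large top, stop and sneutrino corrections change $U$, $S$ and $\mathbf w$, but do not by themselves generate $T$.

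Power counting gives $T\sim g_{YB}^2g_BvM_{Z'}/16\pi^2$, about $50~{\rm GeV}^2$ for $M_{Z'}=5$ TeV. For comparison, a 10% doublet admixture at 95 GeV needs a mixing entry of $2000~{\rm GeV}^2$. We set $T=0$ except where it is displayed.

The tree-level singlet block is

$$S=\begin{pmatrix}m_1^2+\mu'^2-g_BD&B'\\B'&m_2^2+\mu'^2+g_BD\end{pmatrix},\qquad2g_BD=M_{Z'}^2\cos2\beta', \tag{5}$$

where we drop terms of order $v^2$. Stationarity means $S\mathbf n=0$. The other eigenvalue of $S$ is then its trace, $m_{A'}^2=m_1^2+m_2^2+2\mu'^2$, which is the squared mass of the singlet pseudoscalar. It follows that $S_{11}-S_{22}=m_{A'}^2\cos2\beta'$, and hence

$$\cos2\beta'=-\frac{\Delta}{M_{Z'}^2+m_{A'}^2},\qquad\mathbf b\cdot\mathbf n=M_{Z'}\cos2\beta'. \tag{6}$$

## 3 Running Parameters and Experimental Inputs

For numerical values we impose universal $m_0$, $M_{1/2}$ and $A_0$ at $M_{\rm GUT}=2\times10^{16}$ GeV. At that scale we take a unified coupling $g_G^2=1/2$ and no kinetic mixing. The general results of Sections 4 and 5 do not use these conditions.

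Let $\ell=\ln(M_{\rm GUT}/Q)/8\pi^2$. In GUT normalization the Abelian beta-function matrix has diagonal entries $33/5$ and $9$, and off-diagonal entry $6\sqrt{2/5}$ [2]. Its eigenvalues, and the weights of the $B-L$ direction in its eigenvectors, are

$$b_\pm=\frac{39\pm6\sqrt{11}}5,\qquad\omega_\pm=\frac12\Big(1\pm\frac1{\sqrt{11}}\Big).$$

The two eigen-directions run independently, which gives

$$\Big(g_B^2,\ \frac{g_B^2M'}{M_{1/2}},\ \frac{g_B^2\overline M^2}{M_{1/2}^2}\Big)=\tfrac32g_G^2\,(G_1,G_2,G_3),\qquad G_j=\sum_\pm\frac{\omega_\pm}{(1+b_\pm g_G^2\ell)^j}. \tag{7}$$

The same solution gives $g_{YB}\approx-0.11\approx-g_B/5$ at low scales.

With a dot for $d/d\ell$ and $\Sigma=m_1^2+2m_N^2+A^2$, the general one-loop equations [10] reduce to

$$\begin{aligned}&\tfrac{d}{d\ell}Y_N^2=Y_N^2(3g_B^2-14Y_N^2),&&\dot A=-14Y_N^2A-3g_B^2M',\\&\dot m_1^2=4g_B^2\overline M^2-6Y_N^2\Sigma,&&\dot m_2^2=4g_B^2\overline M^2,\qquad\dot m_N^2=g_B^2\overline M^2-4Y_N^2\Sigma.\end{aligned} \tag{8}$$

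The trace terms vanish for universal scalar masses. We solve these equations by the method used for the MSSM top sector [11]. Define

$$E=\prod_\pm(1+b_\pm g_G^2\ell)^{9\omega_\pm/2b_\pm},\quad F=\int_0^\ell E\,d\ell,\quad k=3g_B^2\ell,\quad r=\frac{\ell E}F-1,\quad\rho=\frac{14Y_N^2F}E,$$

and $P=A_0-rM_{1/2}$. Then

$$\begin{aligned}&A=(1-\rho)P-(k-r)M_{1/2},\\&m_1^2=m_0^2+4J-6I,\qquad m_2^2=m_0^2+4J,\qquad m_N^2=m_0^2+J-4I,\\&6J=(k+\ell\dot k)M_{1/2}^2,\\&14I=3\rho m_0^2+\rho(1-\rho)P^2+\rho\,(k+kr-r^2)M_{1/2}^2.\end{aligned} \tag{9}$$

Substitution verifies Eq. (9), using $\dot\rho=14Y_N^2(1-\rho)$, $\dot r=(k-r)E/F$, $M_{1/2}\dot k=3g_B^2M'$ and $\dot J=g_B^2\overline M^2$. Table 1 gives the values at two scales.

*Table 1. Running quantities for $Y_N(Q)=0.4$.*

| $\ell$ | $Q$ | $g_B^2$ | $g_B^2M'/M_{1/2}$ | $g_B^2\overline M^2/M_{1/2}^2$ | $E$ | $F$ | $k$ | $r$ | $\rho$ |
|---|---|---|---|---|---|---|---|---|---|
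| 0.36 | 9 TeV | 0.3116 | 0.1421 | 0.0706 | 1.646 | 0.4832 | 0.337 | 0.226 | 0.658 |
| 0.33 | 97 TeV | 0.3265 | 0.1549 | 0.0796 | 1.599 | 0.4346 | 0.323 | 0.214 | 0.609 |

For the observed boson $h$ we use $m_h=125.2$ GeV and the signal strengths $R_{\gamma\gamma}=1.10\pm0.06$ and $R_{ZZ}=1.02\pm0.08$ compiled in Ref. [6]. As a working assumption, we take its coupling $\kappa$ to $WW$, in SM units, to satisfy $\kappa^2\ge0.9$. The 95.4 GeV excess corresponds to a diphoton strength of $0.24^{+0.09}_{-0.08}$ [12].

## 4 Mass Spectrum with a Heavy $Z'$

Define the following combinations at $Q=M_{Z'}$:

$$\begin{aligned}\mathcal K&=2g_B^2-3Y_N^2,\qquad\qquad\mathcal B=3Y_N^2A+2g_B^2M',\\\mathcal C&=3Y_N^2\big(2m_N^2-\tfrac12\Delta+A^2\big)+g_B^2\big(m_1^2+m_2^2-4\overline M^2\big).\end{aligned} \tag{10}$$

Hold fixed the couplings and all mass parameters other than $\mu'$ and $B'$, and let $m$ be the largest of these masses. Our main result is the following.

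*Suppose $\mathcal K>0$, and consider $R$-parity conserving local minima with $M_{Z'}/m\to\infty$ and with $\mu'$ and $B'$ arbitrary. At one-loop order $\mu'/m$ stays bounded. In the limit there is a singlet-like CP-even state with*

$$8\pi^2m_{h'}^2=\mathcal C+2\mathcal B\mu'-\mathcal K\mu'^2\ \le\ \mathcal C+\frac{\mathcal B^2}{\mathcal K}. \tag{11}$$

**Radial curvature.** Let $\Pi=\mathbf n^TS\mathbf n$. At fixed $D$ the tree potential is quadratic in $x$, and $\partial_xV=0$ at the minimum. Hence only the one-loop potential $V_1$ [13] contributes:

$$\Pi=\Big(\partial_x^2-\frac1x\partial_x\Big)V_1=4x^2\frac{\partial^2V_1}{\partial(x^2)^2},\qquad V_1=\frac1{64\pi^2}{\rm Str}\,M^4\Big(\ln\frac{M^2}{Q^2}-\frac32\Big). \tag{12}$$

We use Landau gauge and the $\overline{\rm DR}$ scheme. By Eq. (3), a local minimum requires

$$\Pi+(\mathbf b\cdot\mathbf n)^2\ge0. \tag{13}$$

Equation (6) gives $\cos2\beta'=O(m^2/M_{Z'}^2)$ for every $\mu'$, so we can evaluate the loop at $\tan\beta'=1$. The MSSM sfermion masses depend on the singlets only through $D$, and they drop out of Eq. (12). With $z=g_B^2x^2$ and $M_N=Y_Nx$, the $x$-dependent spectrum consists of:

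- the $Z'$, of squared mass $z$, and a real scalar of squared mass $z+m_{A'}^2$;
- three Majorana neutrinos of mass $M_N$;
- three pairs of real sneutrinos, of squared masses $m_N^2+\frac12g_BD+M_N^2\pm M_N(A+\mu')$;
- the fermions $\tilde B$, $\tilde B'$ and $(\tilde{\mathcal X}_2-\tilde{\mathcal X}_1)/\sqrt2$, with mass matrix

$$M_F=\begin{pmatrix}M_1&M_{BB'}&0\\M_{BB'}&M'&\sqrt z\\0&\sqrt z&-\mu'\end{pmatrix}. \tag{14}$$

**Excluding $\mu'$ of order $M_{Z'}$.** Positive sneutrino squared masses require $|\mu'|\le M_N+O(m)$. Every limit point $\nu$ of $|\mu'|/M_{Z'}$ therefore satisfies $\nu^2\le Y_N^2/g_B^2<2/3$.

Suppose $\nu>0$. Along the corresponding sequence of vacua $m$ is negligible and $m_{A'}^2\simeq2\mu'^2$. Up to terms that drop out of Eq. (12),

$$V_1=\frac1{32\pi^2}\int_0^\infty p\,dp\ {\rm Str}\ln(p+M^2).$$

The two heavy fermions of Eq. (14) have $\det(p+M_F^2)=(p+z)^2+p\mu'^2$. Differentiating under the integral gives

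$$\frac{8\pi^2\Pi}{M_{Z'}^2}\to g_B^2f_V(\nu)+\frac{3Y_N^4}{g_B^2}f_N(\chi),\qquad\chi=\frac{g_B\nu}{Y_N}\le1, \tag{15}$$

where

$$f_V=\ln(1+2\nu^2)+4\int_0^\infty\frac{p\,dp}{(1+p)^2}\left[\frac{1-u}{(1+u)^2}-1\right],\qquad u=\frac{\nu^2p}{(1+p)^2}, \tag{16}$$

$$f_N=\ln(1-\chi^2)+\frac32\chi\,{\rm artanh}\,\chi+\frac{\chi^2}2=\chi^2-\sum_{j\ge3}\frac{j-2}{2j(2j-1)}\chi^{2j}. \tag{17}$$

The series shows that $f_N\le\chi^2$, with $f_N\to-\infty$ as $\chi\to1$.

To bound $f_V$, note that

$$(1-3u+5u^2)(1+u)^2=1-u+7u^3+5u^4\ge1-u.$$

The bracket in Eq. (16) is thus at most $-3u+5u^2$. Since $\int_0^\infty p^2(1+p)^{-4}dp=1/3$ and $\int_0^\infty p^3(1+p)^{-6}dp=1/20$,

$$f_V\le\ln(1+2\nu^2)-4\nu^2+\nu^4\le-2\nu^2\qquad(\nu^2\le2/3). \tag{18}$$

For the last step, put $y=2\nu^2$. The function $y-y^2/4-\ln(1+y)$ vanishes at $y=0$, increases up to $y=1$ and then decreases. At $y=4/3$ it equals $8/9-\ln(7/3)>0$.

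The limit in Eq. (15) is therefore at most $-\mathcal K\nu^2<0$. On the other hand, $(\mathbf b\cdot\mathbf n)/M_{Z'}$ tends to zero at tree level, so its square has no one-loop term in the limit. This contradicts Eq. (13), and we conclude that $\mu'/M_{Z'}\to0$.

**The remaining range of $\mu'$.** From Eq. (14),

$${\rm Tr}\,M_F^4=2z^2+4z\big(\overline M^2+\mu'^2-M'\mu'\big)+\text{const}.$$

Equations (5) and (6) now give $g_BD\to-\Delta/2$. The $x^4$ terms cancel within each supermultiplet, for any $\beta'$. The $x$-dependent part of the supertrace is

$$\begin{aligned}{\rm Str}\,M^4&=2x^2\Big\{g_B^2\big[m_{A'}^2-4(\overline M^2+\mu'^2-M'\mu')\big]+3Y_N^2\big[2m_N^2-\tfrac12\Delta+(A+\mu')^2\big]\Big\}\\&=2x^2\big(\mathcal C+2\mathcal B\mu'-\mathcal K\mu'^2\big).\end{aligned} \tag{19}$$

All masses can be expanded in $m/x$ and $\mu'/x$, and $V_1$ is even in $x$. Hence $64\pi^2V_1$ equals Eq. (19) times $\ln x^2$, plus a term linear in $x^2$, plus terms of fourth or higher order in $m$ and $\mu'$. Equation (12) gives

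$$8\pi^2\Pi=\mathcal C+2\mathcal B\mu'-\mathcal K\mu'^2+O\!\left(\frac{(m^2+\mu'^2)^2}{M_{Z'}^2}\right). \tag{20}$$

The term $(\mathbf b\cdot\mathbf n)^2$ is at most of the order of this remainder. If $|\mu'|/m$ were unbounded, $-\mathcal K\mu'^2$ would dominate both and violate Eq. (13). So $\mu'/m$ is bounded, and $S$ stays finite.

As $|\mathbf w|\to\infty$, the three finite eigenvalues of Eq. (3) tend to those of its first term restricted to the space orthogonal to $\mathbf w$. This space tends to the span of $\phi_1$, $\phi_2$ and $\mathbf n$. The eigenvalues are therefore those of $U$, together with $\Pi$. Maximizing Eq. (20) over $\mu'$ completes the derivation of Eq. (11).

**Sharpness.** Take any $\mu'$ for which $m_{A'}^2$ and Eq. (20) are positive. For large $M_{Z'}$ the two stationarity conditions can be solved for $\beta'$ and $B'$, and they give a local minimum of the singlet sector. The bound is thus attained whenever $\mu'=\mathcal B/\mathcal K$ has these properties. If $\mathcal K<0$, every sufficiently large $|\mu'|$ has them, and $m_{h'}$ is unbounded. At $Q=9$ TeV the dividing value is $Y_N=0.456$.

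**Universal boundary conditions.** For $Y_N=0.4$ and $Q=9$ TeV, Eq. (9) gives

$$\begin{aligned}\mathcal K&=0.143,\qquad\mathcal B=0.164A_0+0.194M_{1/2},\\\mathcal C&=0.576m_0^2-0.059A_0^2-0.010A_0M_{1/2}-0.111M_{1/2}^2.\end{aligned}$$

At the two scales of Table 1, Eq. (11) becomes

$$8\pi^2m_{h'}^2\le\begin{cases}0.576m_0^2+0.130A_0^2+0.435A_0M_{1/2}+0.152M_{1/2}^2,&Q=9~{\rm TeV},\\0.669m_0^2+0.154A_0^2+0.452A_0M_{1/2}+0.141M_{1/2}^2,&Q=97~{\rm TeV}.\end{cases} \tag{21}$$

Both lines imply $m_{h'}\le0.14\max(m_0,|A_0|,M_{1/2})$. In both, the last three terms have a negative sum for $-2.5\le A_0/M_{1/2}\le-0.5$. In this window

$$m_{h'}\le0.093\,m_0, \tag{22}$$

so $m_0\le1.6$ TeV forces $m_{h'}<150$ GeV whatever the value of $M_{1/2}$. This sign of $A_0$ is also the one that enhances stop mixing and helps to reach $m_h=125$ GeV.

At finite $M_{Z'}$ one should add the tree-level eigenvalue of $S+\mathbf b\mathbf b^T$. To leading order in $\cos2\beta'$ it is

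$$\frac{m_{A'}^2M_{Z'}^2\Delta^2}{(M_{Z'}^2+m_{A'}^2)^3}\le\frac4{27}\frac{\Delta^2}{M_{Z'}^2}. \tag{23}$$

For example, take $m_0=M_{1/2}=2$ TeV and $A_0=-4$ TeV. The two lines of Eq. (21) give 138 and 163 GeV. At $\mu'=\mathcal B/\mathcal K$, the left side of Eq. (23) is about $(200~{\rm GeV})^2$ for $M_{Z'}=9$ TeV and $(20~{\rm GeV})^2$ for 30 TeV. In practice the limit thus requires $M_{Z'}\gtrsim10\,m_0$, and it does not cover the scan of Ref. [4].

The coefficients in Eq. (21) have one-loop accuracy. Those involving $1/\mathcal K$ are the least precise, since a 2% shift in $g_B^2$ moves $\mathcal K$ by about 9%.

## 5 Higgs Decays

We now allow any $M_{Z'}$ and any soft terms. Let $\psi=(\kappa,\eta,\mathbf s)$ be a normalized eigenvector of Eq. (3) with mass $m_\psi$, and let $d=\mathbf w\cdot\psi$. Apart from graphs of the kind that generate $T$, this state couples to MSSM fields only through $\kappa$, $\eta$ and $d$. The last of these contributes $q_{\tilde f}\,d$ to its coupling to a sfermion pair.

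With $(e_1,e_2)=T\mathbf s$, the doublet rows of the eigenvalue equation are

$$\begin{aligned}(U_{11}-m_\psi^2)\kappa+U_{12}\eta+a_1d+e_1&=0,\\U_{12}\kappa+(U_{22}-m_\psi^2)\eta+a_2d+e_2&=0.\end{aligned} \tag{24}$$

Assume $a_1\ne0$, and define

$$t=a_2/a_1,\qquad\bar m^2=U_{22}-tU_{12},\qquad\zeta=U_{12}-tU_{11}.$$

Their tree-level values are $\tan2\beta$, $m_A^2$ and $0$. For $m_\psi\ne\bar m$, subtracting $t$ times the first row from the second gives exactly

$$\eta=-\frac{(\zeta+tm_\psi^2)\kappa+e_2-te_1}{\bar m^2-m_\psi^2},\qquad a_1d=(m_\psi^2-U_{11})\kappa-U_{12}\eta-e_1, \tag{25}$$

where $e_1^2+e_2^2\le\|T\|^2$.

Neither $S$ nor $\mathbf b$ appears here. *For $T=0$, the ratios $\hat\eta=\eta/\kappa$ and $\hat d=d/\kappa$ are fixed by the mass of the state and by the doublet sector.* In this sense the Higgs profile is rigid.

Let unprimed quantities refer to $h$ and primed ones to $h'$. By Eq. (25), $(\hat\eta-t)(\bar m^2-m_\psi^2)$ is the same for every state. The tree-level fermion couplings divided by $\kappa$ are $\hat\kappa_b=1+\hat\eta\tan\beta$ and $\hat\kappa_t=1-\hat\eta\cot\beta$. They therefore obey

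$$\hat\kappa_b'-\hat\kappa_b=\epsilon\,(\hat\kappa_b-1-t\tan\beta),\qquad\hat\kappa_t'-\hat\kappa_t=\epsilon\,(\hat\kappa_t-1+t\cot\beta),\qquad\epsilon=\frac{m_{h'}^2-m_h^2}{\bar m^2-m_{h'}^2}. \tag{26}$$

For $t=\tan2\beta$ and $\tan\beta\ge3$ we have $|t\tan\beta|\le2.25$, so there is no $\tan\beta$ enhancement. Take $\bar m\ge1$ TeV, $95\le m_{h'}\le145$ GeV and $|\hat\kappa_b-1|\le0.1$. The two differences in Eq. (26) are then at most $0.016$ and $0.002$ in magnitude.

In the next-to-minimal model, the diphoton rate of a singlet-like state can be enhanced by suppressing its $b\bar b$ coupling [14]. Equation (26) shows that BLSSM cannot do this without doing the same to $h$. The best-fit point of Ref. [6] illustrates the effect: its ratio of diphoton to $b\bar b$ strengths is $1.04/0.83\approx1.25$ at 125 GeV and $0.11/0.09\approx1.2$ at 95 GeV.

Let $\hat\kappa_X$ be the amplitude for a final state $X$, divided by $\kappa$ and by the SM amplitude at the same mass. The gluon-fusion signal strength of an isolated state satisfies

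$$R_X\le\kappa^2\hat R_X(m_\psi),\qquad\hat R_X=\frac{|\hat\kappa_g|^2|\hat\kappa_X|^2}{\sum_{X'}{\rm BR}^{\rm SM}_{X'}(m_\psi)\,|\hat\kappa_{X'}|^2}, \tag{27}$$

with equality if it decays only into SM particles. Orthonormality of the eigenvectors gives $\kappa^2+\kappa'^2\le1$. In every channel, then,

$$\frac{R_X}{\hat R_X(m_h)}+\frac{R_X'}{\hat R_X(m_{h'})}\le1. \tag{28}$$

### 5.1 $h\to\gamma\gamma$

We begin with the degenerate solutions of Ref. [4]. The two states then share one profile, and interference can be included with a spectral sum rule of the kind used for continuum Higgs models [15].

Let $\Gamma$ be the width of a state with this profile and $\kappa=1$, and assume only SM decays. The width matrix has rank one, and the amplitude is proportional to

$$\mathcal G(s)=\frac{\mathcal G_0(s)}{1+im_h\Gamma\,\mathcal G_0(s)},\qquad\mathcal G_0=\frac{\kappa^2}{s-m_h^2}+\frac{\kappa'^2}{s-m_{h'}^2}.$$

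For real $s$ one has $|\mathcal G|^2=-{\rm Im}\,\mathcal G/m_h\Gamma$. In the upper half plane ${\rm Im}\,\mathcal G_0^{-1}>0$, so $\mathcal G$ is analytic there. It also falls as $(\kappa^2+\kappa'^2)/s$. Closing the contour gives

$$\int|\mathcal G|^2ds=\frac{\pi(\kappa^2+\kappa'^2)}{m_h\Gamma},\qquad R^{\rm eff}_{\gamma\gamma}=(\kappa^2+\kappa'^2)\hat R_{\gamma\gamma}\le\hat R_{\gamma\gamma}. \tag{29}$$

A degenerate pair thus never exceeds the rate of a single unmixed state with the same profile, whatever the ratio of the splitting to the width.

For separated masses, $\hat d$ differs between the two states. Neglecting $\hat\eta'-\hat\eta$, Eq. (25) gives $\hat d'-\hat d=(m_{h'}^2-m_h^2)/a_1$. In the standard one-loop diphoton amplitude [16], this adds to $\mathcal A(h')/\kappa'$ the term

$$\delta\mathcal A=-\frac{m_{h'}^2-m_h^2}{\cos2\beta}\sum_{\tilde f}N_cQ_{\tilde f}^2\,\frac{q_{\tilde f}}{g_{YB}}\,\frac{f_0(m_{h'}^2/4m_{\tilde f}^2)}{m_{\tilde f}^2},\qquad f_0(\tau)=\frac{\arcsin^2\sqrt\tau-\tau}{\tau^2}. \tag{30}$$

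In this normalization the SM amplitude is $-5.8$ at 95 GeV and $-7.4$ at 145 GeV. For $g_{YB}=-g_B/5$, the ratio $q/g_{YB}$ is $2$ for left-handed sleptons and $-1.5$ for right-handed ones. At large $\tan\beta$, a 105 GeV stau then changes the amplitude by at most 8%, and a 300 GeV slepton by less than 1%.

We can now estimate the largest second peak at leading order. We use the ranges given below Eq. (26), and assume that $h$ has only SM decays and that sparticle loops do not cancel against one another. The denominator of $\hat R_X$ then raises the rate of $h'$ relative to $h$ by at most about 9%. With $\kappa'^2/\kappa^2\le1/9$ and $R_{\gamma\gamma}\le1.22$, we obtain

$$R'_{\gamma\gamma}\lesssim0.15\quad\text{(heavy sleptons)},\qquad R'_{\gamma\gamma}\lesssim0.18\quad\text{(one 105 GeV stau)}. \tag{31}$$

Universality of the soft terms was not used. Within these assumptions, relaxing it as proposed in Ref. [4] cannot give a peak of SM size at 137 or 145 GeV, nor the central value of the 95 GeV excess. Equation (30) identifies the exceptions: several sleptons near 100 GeV, or a light slepton together with $|g_{YB}|\ll g_B/5$. We have not examined whether these cases are viable.

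### 5.2 $h\to4l$

The same estimate gives $R'_{ZZ}\lesssim0.15$. This channel essentially measures $\kappa'^2$, and the small kinetic mixing limits $\kappa'$ further.

Let $s_0$ be the smaller eigenvalue of $S$. It vanishes at tree level, and $s_0\simeq\Pi$ when $m_{A'}^2$ dominates the loop corrections. *For $T=0$, $U_{22}>s_0$ and $\kappa\kappa'\neq0$,*

$$(m_{h'}^2-m_h^2)^2\le\delta^2\left[\frac{m_h^2-s_0}{\kappa^2}+\frac{m_{h'}^2-s_0}{\kappa'^2}\right],\qquad\delta^2=a_1^2+\frac{U_{12}^2}{U_{22}-s_0}. \tag{32}$$

To prove this, take $\varphi=\psi'/\kappa'-\psi/\kappa$, whose first component vanishes. The first component of $\mathcal M^2\varphi$ gives

$$m_{h'}^2-m_h^2=U_{12}\varphi_2+a_1\,\mathbf w\cdot\varphi.$$

The bracket in Eq. (32) equals $\varphi^T(\mathcal M^2-s_0)\varphi$. Since $S-s_0$ is positive semidefinite, this is at least $(U_{22}-s_0)\varphi_2^2+(\mathbf w\cdot\varphi)^2$. The Cauchy–Schwarz inequality then yields Eq. (32).

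The inequality cannot be improved. To see this, decouple $\phi_2$, so that $\delta^2=a_1^2$, and take $s_0=0$. Choose positive masses and couplings with $\kappa^2+\kappa'^2<1$ that satisfy Eq. (32) strictly. Add a third state of squared mass $\lambda$ and weight $\kappa_3^2=1-\kappa^2-\kappa'^2$, and define

$$\Phi(\lambda)=\sum_i\kappa_i^2m_{h_i}^2-\Big(\sum_i\frac{\kappa_i^2}{m_{h_i}^2}\Big)^{-1},$$

where the sums run over the three states. When $\lambda$ is the weighted harmonic mean of $m_h^2$ and $m_{h'}^2$,

$$\Phi=\frac{(m_{h'}^2-m_h^2)^2}{m_h^2/\kappa^2+m_{h'}^2/\kappa'^2}<a_1^2.$$

Since $\Phi\to\infty$ as $\lambda\to\infty$, some $\lambda$ gives $\Phi=a_1^2$.

Now build a symmetric matrix $\mathcal M^2$ with these eigenvalues, whose eigenvectors have first components $\kappa_i$. Set $U_{11}=1/(\mathcal M^{-2})_{11}$. The matrix $N=\mathcal M^2-{\rm diag}(U_{11},0,0)$ is positive semidefinite of rank two, with $N_{11}=a_1^2$. Taking $w_i=N_{i1}/a_1$ leaves $N-\mathbf w\mathbf w^T=0\oplus S$, where $S$ is positive semidefinite of rank one. This is a tree-level singlet sector with $M_{Z'}=|\mathbf b|$ and $m_{A'}^2={\rm Tr}\,S$, in which $2\beta'$ is the angle between $\mathbf b$ and the null vector of $S$. Every such point is therefore realized.

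For $g_{YB}=-0.11$ and a heavy second doublet, $\delta\lesssim14$ GeV. With $s_0\ge0$ and $\kappa^2\ge0.9$, Eq. (32) gives the limits in Table 2. They explain the rapid fall of the $h'$ production rate towards 200 GeV reported in Ref. [4].

*Table 2. Upper limits from Eq. (32) for $\delta=14$ GeV and $s_0\ge0$.*

| $m_{h'}$ (GeV) | 95.4 | 152 | 200 | 300 |
|---|---|---|---|---|
| $\kappa'^2\le$ | 0.045 | 0.088 | 0.014 | 0.0033 |

Loops can make $s_0$ negative when the tree-level term $(\mathbf b\cdot\mathbf n)^2$ keeps the vacuum stable, and the limits then weaken. Equation (32) shows how large this effect must be: $\kappa'^2=0.1$ and $\kappa^2=0.9$ at 95.4 GeV require $s_0\le-(100~{\rm GeV})^2$.

## 6 Conclusion

We have shown that the second light Higgs boson of BLSSM, previously found in scans, is unavoidable at one loop when the $Z'$ is much heavier than the soft terms and $3Y_N^2<2g_B^2$. Local stability of the vacuum ties $\mu'$ to the soft scale and leads to the bound in Eq. (11). For universal boundary conditions this takes the explicit form of Eq. (21). We required only a local minimum, so global stability [17] and the constraints on the MSSM sector can only reduce the allowed range. The bound is asymptotic in $M_{Z'}$, and in that limit $h'$ decouples from the doublets.

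A visible $h'$ needs a lighter $Z'$, and the results of Section 5 apply there as well. Up to small terms with two $Z'$-multiplet exchanges, the profile of $h'$ is tied to that of the 125 GeV boson by Eq. (25), and its overall strength obeys the sharp inequality (32). For a heavy second doublet and heavy sleptons, a second scalar whose coupling ratios differ markedly from those of the observed boson cannot be the light singlet of this model.
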